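\documentclass[a4paper]{jpconf}
\usepackage{amsmath}
\usepackage{amssymb}
\providecommand{\eto}{Er$_{2}$Ti$_{2}$O$_{7}$}
\providecommand{\ep}{\varepsilon}
\providecommand{\n}{\mathbf{n}}
\providecommand{\m}{\mathbf{m}}
\providecommand{\D}{\mathcal{D}}
\providecommand{\E}{\mathcal{E}}
\providecommand{\T}{\mathcal{T}}
\providecommand{\sC}{\mathsf{C}}
\providecommand{\hc}{\mbox{h.c.}}
\begin{document}
\title{Ground state selection and long-range order in a spin one-half model of the Er$_{2}$Ti$_{2}$O$_{7}$ pyrochlore XY antiferromagnet}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We ask whether the six-fold order of \eto\ can be established for its effective spin one-half, without mean field or spin wave approximations. We study the general nearest neighbour exchange close to the point where it is isotropic in the local frames, together with weak four-spin and six-spin terms of the kind induced by excited crystal field levels. We prove that every ground state has $\psi_{2}$ or $\psi_{3}$ long-range order according to the sign of one explicit coefficient, which combines energetic and quantum selection. Exchange alone is enough to produce $\psi_{2}$ order. However, magnon interactions make its six-fold anisotropy more than twenty times smaller than in linear spin wave theory. The couplings fitted to the material lie outside the regime of the proof.
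\end{abstract}

\section{Introduction}

The classical ground states of a frustrated magnet are often more degenerate than its symmetries require. The order that finally appears is then decided by effects that would be negligible elsewhere. These may be small additional terms in the Hamiltonian, or they may be thermal or quantum fluctuations \cite{Villain,Shender}. Because the selection energy is small, it is hard to be sure that an approximate calculation gives its size, or even its sign.

\eto\ is the best studied example. Its moments lie in the planes perpendicular to the local $\langle111\rangle$ axes, and they order below $1.2$ K with $\mathbf{q}=0$. In the local frames this order is ferromagnetic and is described by one angle $\phi$. The material chooses the six $\psi_{2}$ states, $\phi=0,\pi/3,\ldots$, rather than the $\psi_{3}$ states halfway between them \cite{Champion,Poole}. McClarty, Curnoe and Gingras \cite{MCG} showed that nearest neighbour exchange cannot fix $\phi$ in mean field theory. They found numerically that admixing of excited crystal field levels can select $\psi_{2}$, though very weakly. Linear spin wave theory was later shown to select $\psi_{2}$ as well \cite{Savary,Zhitomirsky,Wong}. The crystal field mechanism was revisited in \cite{Petit,Rau}. In \cite{Rau} it is expressed through four-spin and six-spin interactions between the effective spins, and is argued to be competitive with zero point fluctuations.

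These calculations compare the energies of states that are assumed to be ordered, and spin wave theory is controlled only at large spin $S$. There is reason for caution at the physical value $S=1/2$. Maryasin and Zhitomirsky \cite{MZ} found that the leading, third order, term of real space perturbation theory selects $\psi_{2}$ for $S\geq1$, but that its two contributions cancel at $S=1/2$. The evidence for $\psi_{2}$ at this spin includes high temperature series \cite{Oitmaa}. The mathematical results closest to the problem do not cover it. They concern reflection positive models at large spin and positive temperature \cite{BCS}, finite clusters at large spin \cite{Deleporte}, and perturbations of classical models with discrete order \cite{YinLucas}.

In this article, we solve the selection problem for $S=1/2$ near the point where the exchange is a Heisenberg ferromagnet in the local frames. There the polarised states are exact ground states, and the two-magnon problem can be solved with the interactions included. Section \ref{s:model} states the result. Sections \ref{s:exchange} and \ref{s:cf} obtain the anisotropy due to exchange and to the crystal field, and Section \ref{s:lro} proves that it produces long-range order. The lattice integrals and two technical estimates are in the Appendices.

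\section{Model and ordered states}
\label{s:model}

We place a spin $1/2$ on each of the $N$ sites of a periodic cube of the pyrochlore lattice. In the local frames of \cite{Savary}, the Hamiltonian is
\begin{align}
H&=\sum_{\langle ij\rangle}\left[J_{zz}S_{i}^{z}S_{j}^{z}-J_{\pm}(S_{i}^{+}S_{j}^{-}+\hc)+(\gamma_{ij}\Xi_{ij}+\hc)\right]+\ep^{5/2}W_{4}+\ep^{3}W_{6},\\
\Xi_{ij}&=J_{\pm\pm}S_{i}^{+}S_{j}^{+}-J_{z\pm}(S_{i}^{z}S_{j}^{-}+S_{i}^{-}S_{j}^{z}).\nonumber
\end{align}
The phase $\gamma_{ij}$ takes the values $1,e^{\pm2\pi i/3}$ on the three pairs of opposite edges of each tetrahedron. A space group element permutes the sites and applies one common rotation to the local spins. In particular, the threefold rotation about a site turns all spins by $2\pi/3$ about their local $z$ axes.

The operators $W_{4}$ and $W_{6}$ represent the crystal field. They are arbitrary fixed interactions of finite range, invariant under the space group and time reversal, which contain products of at most four and at most six spins. Either may vanish. Let $|\n\rangle$ be the product state polarised along a unit vector $\n$ with azimuth $\phi$, $z$ component $z$ and $n_{+}=n_{x}+in_{y}$. By symmetry, $\langle\n|W_{4}|\n\rangle/N$ is $C_{4}\,z\,{\rm Re}\,n_{+}^{3}$ plus a polynomial in $z^{2}$, and $\langle\n|W_{6}|\n\rangle/N={\rm const}-C_{6}{\rm Re}\,n_{+}^{6}+O(z)$. This defines $C_{4}$ and $C_{6}$.

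We scale the couplings so that all the mechanisms enter at the same order,
\begin{equation}
J_{\pm}=\tfrac12,\qquad J_{zz}=-1+\lambda\ep^{2},\qquad J_{\pm\pm}=j\ep,\qquad J_{z\pm}=\eta\ep^{3/2}.
\end{equation}
Appendix A defines two lattice constants and shows that
\begin{equation}
0.175<a_{2}<0.177,\qquad 2.5\times10^{-4}<a_{3}<3.9\times10^{-4}.\label{e:a}
\end{equation}
In terms of these, we set
\begin{equation}
K_{2}=\tfrac34\lambda-\tfrac94a_{2}j^{2},\qquad K_{4}=C_{4}+\tfrac32a_{2}j\eta,\qquad K_{6}=a_{3}j^{3}+C_{6}+\frac{K_{4}^{2}}{8K_{2}}.\label{e:K}
\end{equation}
The order parameter is $M=(2/N)\sum_{i}S_{i}^{+}$. Our result is the following.

\medskip
{\it Suppose that $\lambda>\frac72a_{2}j^{2}$ and $K_{6}\neq0$. There are constants $\ep_{0}$ and $C$ such that, for each $0<\ep<\ep_{0}$, there is a length $L$ with this property. On every periodic cube whose side is a sufficiently large multiple of $L$, every ground state of $H$ satisfies}
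\begin{equation}
\left|\langle M^{6}\rangle-{\rm sgn}\,K_{6}\right|\leq C\,|\ln\ep|^{-3}.\label{e:main}
\end{equation}

Thus there is almost saturated $\psi_{2}$ order for $K_{6}>0$, and $\psi_{3}$ order for $K_{6}<0$, uniformly in the volume. The constants are locally uniform in the parameters, so each phase occupies an open set of exchange couplings.

Below, $\Lambda=|\ln\ep|$ and $\varsigma={\rm sgn}\,K_{6}$. Positive constants $c$ and $C$ are independent of $\ep$ and $N$, and $f\lesssim g$ means $f\leq Cg$, for numbers or for Hermitian operators.

\section{Selection by exchange interactions}
\label{s:exchange}

In this section, we compute the energy of a polarised state dressed by pairs of magnons. We do so through operator identities, which later allow us to treat all states. Up to a constant, $H=H_{0}+V+W$, where
\[
H_{0}=\sum_{b}P_{b},\qquad V=\sum_{b}(\gamma_{b}\Xi_{b}+\hc),\qquad W=\lambda\ep^{2}\sum_{\langle ij\rangle}S_{i}^{z}S_{j}^{z}+\ep^{5/2}W_{4}+\ep^{3}W_{6}.
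\]
Here $b$ labels bonds, $T_{ij}$ exchanges two spins, and $P_{ij}=\frac14-\mathbf{S}_{i}\cdot\mathbf{S}_{j}=\frac12(1-T_{ij})$.

On the amplitudes $g_{kl}=g_{lk}$ of two flipped spins, $H_{0}$ acts as $(\mathcal{L}g)_{kl}=\frac12\sum_{b}(g_{kl}-g_{T_{b}(kl)})$, which includes the magnon interaction exactly \cite{Dyson}. Let $\sC$ be the matrix equal to $\gamma_{ij}$ on bonds and zero elsewhere. Appendix A gives a solution of $\mathcal{L}g=\sC$ on the infinite lattice. It transforms like $\gamma$ and equals $a_{2}\gamma$ on bonds. It obeys $|g_{kl}|\lesssim|k-l|^{-3}$ and, for neighbours $i$ and $j$, $|g_{il}-g_{jl}|\lesssim|i-l|^{-4}$.

We multiply $g$ by a smooth radial cutoff at distance $\rho=\ep^{-0.6}$, and keep the same name. Since each site is a centre of inversion, the residual $g'=\sC-\mathcal{L}g$ is $O(\rho^{-5})$, and it is supported at distances of order $\rho$. Both $g_{kl}$ and $g'_{kl}$ sum to zero as $l$ runs over an orbit of the threefold rotation about $k$. We define
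\[
B=\sum_{k<l}(g_{kl}\Xi_{kl}+\hc),\qquad D_{b}=\tfrac12(B-T_{b}BT_{b}),\qquad R_{b}=P_{b}(1+D_{b}),
\]
and let $V'$ be $B$ with $g'$ in place of $g$. Then $\|D_{b}\|\lesssim\ep$ and $\sum_{b}D_{b}=V-V'$. Writing a perturbation as a sum of gradients in this way is borrowed from the hydrodynamics of exclusion processes \cite{KL}. As $D_{b}$ anticommutes with $T_{b}$, we have $D_{b}=P_{b}D_{b}+D_{b}P_{b}$ and $P_{b}D_{b}=P_{b}B(1-P_{b})$. Completing the square gives, exactly,
\begin{equation}
H=\sum_{b}R_{b}^{\dagger}R_{b}+Y_{0},\qquad Y_{0}=W+V'-\sum_{b}D_{b}P_{b}D_{b}.
\end{equation}

Next we make a transformation of Schrieffer--Wolff type. Write $B=\sum_{x}B_{x}$, where $x$ consists of a site $k$ and one three-site orbit about it, each pair being shared equally between its two ends. Let $\Pi_{x}$ project onto the symmetric states of these four spins. The zero sum rule gives $\Pi_{x}B_{x}\Pi_{x}=0$. The operator $A=\sum_{x}[\Pi_{x},B_{x}]$ is anti-Hermitian and has all the symmetries of $H$. Its terms containing a given site have total norm $O(\ep\Lambda)$. So, if $O$ acts on a bounded number of spins, the $k$th term in the commutator series for $e^{-A}Oe^{A}$ has total norm at most $(C\ep\Lambda)^{k}\|O\|$. It consists of operators on $O(k)$ spins, within distance $O(k\rho)$ of $O$. To first order,
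\begin{equation}
e^{-A}R_{b}e^{A}=P_{b}+\sum_{x\cap b\neq\emptyset}\Big\{P_{b}(1+\Pi_{x})B_{x}(1-\Pi_{x})-\big([\Pi_{x},B_{x}]+P_{b}B_{x}\big)P_{b}\Big\}+O(\ep^{2}\Lambda^{2}).\label{e:R}
\end{equation}
Likewise $e^{-A}Y_{0}e^{A}$ equals $Y=Y_{0}+[Y_{0},A]$ up to $O(\ep^{4}\Lambda^{2})$ per site. Each term displayed in (\ref{e:R}) annihilates $|\n\rangle$, so the quantity to compute is $U(\n)=\langle\n|Y|\n\rangle/N$.

We have $A|\n\rangle=-B|\n\rangle$ and $D_{b}|\n\rangle=P_{b}B|\n\rangle$. By the zero sum rule, $B|\n\rangle$ is a pure two-magnon state, of squared norm $O(\ep^{2}N)$. Therefore, with expectations in $|\n\rangle$,
\begin{equation}
NU=\langle W\rangle-\langle B(V-V')\rangle+\langle B(V-V')B\rangle-2{\rm Re}\langle(W+V')B\rangle.\label{e:U}
\end{equation}
The $S^{z}S^{z}$ part of $\langle WB\rangle$ vanishes because $\sum_{b}\gamma_{b}=0$. The rest of $\langle WB\rangle$, and all terms containing $V'$, are $O(\ep^{3.4})$ per site.

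The amplitudes for $\Xi$ and $\Xi^{\dagger}$ to create a pair are $\frac14[J_{\pm\pm}e^{\pm2i\phi}(1\mp z)^{2}\pm2J_{z\pm}e^{\mp i\phi}(1\pm z)\sqrt{1-z^{2}}]$. Summing their squared moduli over the $3N$ bonds gives
\begin{equation}
-\frac{\langle BV\rangle}{N}=-\frac{3a_{2}}{8}\left[J_{\pm\pm}^{2}(1+6z^{2}+z^{4})+4J_{z\pm}^{2}(1-z^{4})-4J_{\pm\pm}J_{z\pm}\,z\,{\rm Re}\,n_{+}^{3}\right].\label{e:U2}
\end{equation}

In the third order term we may set $z=J_{z\pm}=0$ and remove the cutoff, with an error $O(\ep^{3}|z|+\ep^{3.4})$ per site. Now let $\sC$ have the real entries $c_{b}={\rm Re}(\gamma_{b}e^{2i\phi})$, and let $g$ be the corresponding solution. The amplitudes of $B|\n\rangle$ are $\frac12J_{\pm\pm}g_{kl}$. In terms of hard core magnon operators $b_{i}$, the number conserving part of $V$ is
$2J_{\pm\pm}\sum_{\langle ij\rangle}c_{ij}[b_{i}^{\dagger}b_{i}b_{j}^{\dagger}b_{j}-\frac14(b_{i}^{\dagger}b_{j}+\hc)]$. Since $g_{kk}=0$ and ${\rm Tr}\,\sC^{3}=4\sum_{b}c_{b}^{3}$, we find
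\begin{equation}
\frac{\langle BVB\rangle}{N}=-\frac{J_{\pm\pm}^{3}}{8N}\left[{\rm Tr}(g\sC g)-a_{2}^{2}\,{\rm Tr}\,\sC^{3}\right]=-a_{3}J_{\pm\pm}^{3}\cos6\phi.\label{e:U3}
\end{equation}

The first trace comes from magnon hopping and the second from the interaction. If $g$ were confined to bonds they would cancel, which is the cancellation of \cite{MZ}. The sign of $a_{3}$ is therefore decided by the tail of the two-magnon wavefunction. Appendix A shows that it is positive, so that exchange alone favours $\psi_{2}$ when $J_{\pm\pm}>0$.

\section{Inclusion of crystal field anisotropies}
\label{s:cf}

We now add the remaining terms, and show that $U$ controls the local energy of every state. Equations (\ref{e:U})--(\ref{e:U3}) give
\begin{multline*}
U={\rm const}+\ep^{2}\left(K_{2}z^{2}-\tfrac38a_{2}j^{2}z^{4}\right)+\ep^{5/2}K_{4}\,z\,{\rm Re}\,n_{+}^{3}-\ep^{3}(a_{3}j^{3}+C_{6}){\rm Re}\,n_{+}^{6}\\
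+O(\ep^{5/2}z^{2}+\ep^{3}|z|+\ep^{3.4}).
\end{multline*}
The condition on $\lambda$ says that $K_{2}>\frac38a_{2}j^{2}$, so the anisotropy is of easy plane type. We complete the square in $z$, with $z_{0}=-\ep^{1/2}K_{4}/2K_{2}$, and use $2({\rm Re}\,n_{+}^{3})^{2}=1+{\rm Re}\,n_{+}^{6}+O(z^{2})$. The coefficient of $-\ep^{3}{\rm Re}\,n_{+}^{6}$ becomes $K_{6}$. Treating $|z|\leq\ep^{1/4}$ and $|z|>\ep^{1/4}$ separately, we obtain, for a constant $U_{0}$,
\begin{equation}
cu-C\ep^{3.4}\leq U-U_{0}\leq Cu+C\ep^{3.4},\qquad u=\ep^{2}(z-z_{0}{\rm Re}\,n_{+}^{3})^{2}+\ep^{3}(1-\varsigma\,{\rm Re}\,n_{+}^{6}).\label{e:u}
\end{equation}
Let $e_{m}$, $m\in\mathbb{Z}_{6}$, be the roots of $e_{m}^{6}=\varsigma$. Let $\n_{m}$ be the unit vector with azimuth $\arg e_{m}$ and $z=z_{0}{\rm Re}\,e_{m}^{3}$. These six directions are permuted transitively by the threefold rotation and time reversal.

We introduce four lengths, in units of the cubic lattice constant and each a multiple of the one before:
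\[
\ell\approx\ep^{-0.4},\qquad r\approx\ep^{-0.7},\qquad L_{0}\approx\ep^{-3/2},\qquad L\approx\Lambda^{4}L_{0}.
\]
The length $L_{0}$ is the width of a domain wall, and $\E=L^{2}/L_{0}$ is the energy scale of a wall of area $L^{2}$. We divide the lattice into half-open cubes of side $r$, called {\it cells} $X$, and of side $L$, called {\it blocks} $\beta$. Both partitions are invariant under the $[111]$ rotation about the site at the origin. A superscript $+$ enlarges a set of cells, or of blocks, by all those that touch it. Each term of an interaction is assigned periodically to a cell containing one of its sites, which defines $H_{0}(X)$, and $|X|$ is the number of sites.

Resolving the identity into spin coherent states, within each multiplet of the total spin of $X$, defines a measurement whose outcome is a direction $\n_{X}$. Let $\T_{X}[f]$ be the operator whose expectation is the mean of $f(\n_{X})$. Appendix B proves that $e^{-A}He^{A}-NU_{0}=\sum_{X}h_{X}$, where
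\begin{equation}
c\,\D_{X}-\ep^{3.1}|X|\leq h_{X}\leq C\,\D_{X}+\ep^{3.1}|X|,\qquad \D_{X}=H_{0}(X^{+})+|X|\,\T_{X}[u].\label{e:local}
\end{equation}
The $h_{X}$ are translates of one another and have norm $O(r^{3})$. Each acts within two cells of $X$, except for the terms of order $k\gtrsim r/\rho$ in the commutator series, which we call the tails. We write $h(\Omega)$ and $\D(\Omega)$ for sums over a set of cells. The essential point is that the error in (\ref{e:local}) is smaller than the barrier $\ep^{3}$ between the domains.

\section{Long-range order}
\label{s:lro}

In this section, we deduce (\ref{e:main}) from (\ref{e:local}) by a coarse grained Peierls argument, of the kind used for Kac models \cite{Presutti}. There is an obstacle: the threefold rotation moves the lattice, so we cannot erase a domain wall by rotating the spins that it encloses. Instead we compare with ordered reference states, which we obtain by continuation from a soluble model.

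Let $\pi_{X}$ project onto the span of the six states $|\n_{m}\rangle$ on $X$. The soluble model has
\[
h_{X}=\tfrac1{27}H_{0}(X^{+})+|X|(1-\pi_{X})\T_{X}[u](1-\pi_{X}),
\]
and the $|\n_{m}\rangle$ are exact ground states. In the state $|\n_{m}\rangle$, the outcome $\n_{X}$ fluctuates by $O(r^{-3/2})$. Also $u\lesssim\ep^{2}|\n-\n_{m}|^{2}+\ep^{4}$ and $\T_{X}[u]^{2}\leq\T_{X}[u^{2}]$. Hence $\|\T_{X}[u]\pi_{X}\|\lesssim\ep^{4}$, and this model also obeys (\ref{e:local}). Let $H_{t}$ interpolate linearly between it, at $t=0$, and the Hamiltonian of Section \ref{s:cf}, at $t=1$. Every $H_{t}$ obeys (\ref{e:local}) and is invariant under cell translations, the threefold rotation and time reversal. Let $E_{0}$ be its ground state energy. Using $|\n_{m}\rangle$ as a trial state shows that $|E_{0}|\lesssim\ep^{3.1}N$. It follows that any state of energy at most $E_{0}+2$ has $\sum_{X}\langle\D_{X}\rangle\lesssim\ep^{3.1}N$.

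Put $\kappa=\Lambda^{-6}$. We call $t$ {\it good} if, for each $m$, there is a state $\omega_{m}$ invariant under cell translations with
\begin{equation}
\omega_{m}(H_{t})\leq E_{0}+1,\qquad \omega_{m}\big(\T_{X}[|n_{+}-e_{m}|^{2}]\big)\leq C_{1}\kappa.\label{e:ref}
\end{equation}
The constant $C_{1}$ is fixed below. The value $t=0$ is good. If we change a good $t$ by at most $c/N$, then (\ref{e:ref}) survives with $E_{0}+2$ in place of $E_{0}+1$. We show that this weaker property makes every ground state ordered, and makes the new $t$ good. Finitely many steps then reach $t=1$.

We first need classical variables. Let $\m_{S}$ be the average of the Pauli matrices over a set $S$. Split each cell into halves $X_{1}$ and $X_{2}$, and set $v_{X}=m^{x}_{X_{1}}+im^{y}_{X_{2}}$. All the $v_{X}$ and their adjoints commute. Appendix B shows that, for a fixed real polynomial $f$ and for touching cells $X$ and $X'$,
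\begin{align}
\pm\ep^{3}|X|\big(f(v_{X})-\T_{X}[f(n_{+})]\big)&\lesssim\ep H_{0}(X^{+})+\ep^{3.5}|X|,\label{e:v1}\\
r|v_{X}-v_{X'}|^{2}&\lesssim H_{0}(X^{+}\cup X'^{+})+r^{-2}.\label{e:v2}
\end{align}
Let $\delta_{m}(\beta)$ be the average of $|v_{X}-e_{m}|^{2}$ over a block, and let $\delta(\beta)=\min_{m}\max_{\beta'\in\beta^{+}}\delta_{m}(\beta')$. A block is {\it correct}, with the minimising $m$ as its label, if $\delta(\beta)\leq\kappa$. Touching correct blocks have the same label. Let $\psi_{\beta}$ be the function of $\delta(\beta)$ that is $0$ below $\kappa/2$, $1$ above $\kappa$, and linear in between.

Incorrect blocks cost energy:
\begin{equation}
\D(\beta^{+})\geq c\,\kappa^{2/3}\E\,\psi_{\beta}-C\ep^{3.1}L^{3}.\label{e:wall}
\end{equation}
To see this, let $F=\sum r|v_{X}-v_{X'}|^{2}+\sum\ep^{3}|X||v_{X}^{6}-\varsigma|^{2}$, summed over the touching pairs and the cells of $\beta^{+}$. By (\ref{e:v1}) and (\ref{e:v2}), $F\lesssim\D(\beta^{+})+\ep^{3.1}L^{3}$. Suppose that $F\leq c_{0}\kappa^{2/3}\E$. The second sum shows that the mean square distance of $v_{X}$ from the nearest root is $O(c_{0}\kappa)$. So, for some $m$, at least a seventh of the cells have $|v_{X}-e_{m}|\leq\frac18$. Let $\chi$ be a Lipschitz function equal to $1$ on this disc and $0$ outside the disc of twice the radius. Then
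\[
|\chi(v)-\chi(v')|\lesssim|v-v'|\left(|v-v'|+|v^{6}-\varsigma|+|v'^{6}-\varsigma|\right),
\]
so that $r^{2}\sum|\chi(v_{X})-\chi(v_{X'})|\lesssim L_{0}F$, as in \cite{Modica}. By the isoperimetric inequality in a cube, the fraction of cells with $\chi=0$ is $O((F/\E)^{3/2})=O(c_{0}^{3/2}\kappa)$. For small $c_{0}$ this forces $\psi_{\beta}=0$, which proves (\ref{e:wall}).

We turn this into a bound relative to the true ground state energy. Fix a nonempty set $I$ of $|I|$ blocks, and a labelling $m(\beta)$ of the complement of $I^{+}$ that agrees on touching blocks. We claim that
\begin{equation}
H_{t}-E_{0}\geq\E\,\Phi,\qquad \Phi=c\kappa^{2/3}\sum_{\beta\in I}\psi_{\beta}-C\Lambda\sum_{\beta\in I^{++}\setminus I^{+}}\delta_{m(\beta)}(\beta)-C\Lambda\kappa|I|.\label{e:peierls}
\end{equation}
Let $\omega$ be any state, and let $\Omega_{m}$ be the region labelled $m$. Divide its part in $I^{++}$ into about $\Lambda^{4}/3$ slices of thickness $3L_{0}$, according to maximum norm distance from $I^{+}$. Let $\Sigma$ be one slice, and $\Omega'$ the part of $\Omega_{m}$ beyond it. Appendix C joins $\omega$ to $\omega_{m}$ across $\Sigma$ and obtains, from the variational principle,
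\begin{equation}
\omega(h(\Omega'))\geq E_{0}\frac{|\Omega'|}{N}-C\Lambda\,\omega\Big(\D(\Sigma)+\ep^{3}\sum_{X\in\Sigma}|X||v_{X}-e_{m}|^{2}\Big)-C\Lambda\kappa\E|I|.\label{e:glue}
\end{equation}

We choose the slice by De Giorgi's pigeonhole argument. Let $d_{k}$ be $\omega(\D)$ on the $k$th slice, counted from $I^{+}$. The total is $O(L^{3}|I|)$, so only $O(\Lambda^{3})$ slices can have $d_{k}>\Lambda^{-2}(|I|+\sum_{k'<k}d_{k'})$. On at most a quarter of the slices does the sum over $X$ in (\ref{e:glue}) exceed four times its average. We take a slice of neither kind, add (\ref{e:glue}) over the six labels, and use the lower bound (\ref{e:local}) on all the remaining cells. The cost $C\Lambda d_{k}$ is absorbed by the earlier slices, and (\ref{e:wall}) applies on $I^{+}$. Since $\ep^{3}L^{3}\approx\Lambda^{4}\E$, this gives (\ref{e:peierls}).

An energy barrier suppresses a contour in the ground state, as in \cite{YinLucas}. We obtain the suppression by Herbst's argument \cite{Ledoux}. Let $\Psi$ be a ground state and $f=e^{s\Phi/2}$, with $0\leq s\leq\Lambda^{6}$. Expectations in the normalised state $f\Psi$ obey
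\[
\langle H_{t}-E_{0}\rangle_{s}=\big\langle H_{t}-\tfrac12(fH_{t}f^{-1}+f^{-1}H_{t}f)\big\rangle_{s}.
\]
Changing $v$ in one cell changes $\Phi$ by at most $o=C\Lambda^{2}(r/L)^{3}$. A term acting on $k$ cells therefore contributes at most its norm times $\cosh(Ckso)-1$, and only if it meets $I^{++}$. Summing, tails included, gives $\E\langle\Phi\rangle_{s}\lesssim|I|L^{3}s^{2}o^{2}$, so $\langle\Phi\rangle_{s}\leq\ep|I|$. But $\langle\Phi\rangle_{s}$ is the derivative of $\ln\langle\Psi|e^{s\Phi}|\Psi\rangle$. Consider the event that every block of $I$ is incorrect and that $I^{++}\setminus I^{+}$ is correct, with the prescribed labels. On this event $\Phi\geq(c\Lambda^{-4}-C\Lambda^{-5})|I|$. Its probability is thus at most $e^{-c\Lambda^{2}|I|}\leq\ep^{|I|}$.

It remains to count contours on the torus, which has $n$ blocks to a side. Group the incorrect blocks into clusters, linking blocks at distance at most five. Call a cluster $I$ small if $I^{++}$ fits in a cube of side $n/2$. Extend the labels arbitrarily to a $\mathbb{Z}_{6}$-valued function $f$ on all blocks. For small $I$, the differences of $f$ on edges meeting $I$ form a closed lattice one-form supported in that cube. They are therefore the differences of a function $f_{I}$ that vanishes outside the cube, which we take minimal. Up to a constant, $f_{I}$ is a labelling allowed in (\ref{e:peierls}) that agrees with $f$ on $I^{++}$. In the same way, $f-\sum_{I\,{\rm small}}f_{I}$ is such a labelling for the union of all large clusters. Indeed, each $f_{I}$ is constant on the connected neighbourhood of a large cluster, and that neighbourhood leaves the cube of $I$.

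There are at most $C^{k}$ labelled clusters of $k$ blocks through a given block, and a large cluster has at least $cn$ blocks. So, for large $n$, the probability that any large cluster exists is $O(\ep)$. The probability that a given block lies in the cube of a small cluster is also $O(\ep)$. Without large clusters, $f-\sum f_{I}$ is constant, and all blocks outside these cubes are correct and carry that one label. With $\bar\delta_{m}$ the average of $\delta_{m}$ over the lattice, we conclude that
\begin{equation}
\big\langle\Psi\big|\min_{m}\bar\delta_{m}\big|\Psi\big\rangle\leq2\kappa.\label{e:order}
\end{equation}

To close the continuation, note that $\bar\delta_{m}+\bar\delta_{m'}\geq\frac12$ for $m\neq m'$. Choose smooth functions $\chi_{m}$ of the six $\bar\delta$, with $\sum\chi_{m}^{2}=1$ and $\chi_{m}=1$ when $\bar\delta_{m}\leq\frac1{10}$. The mixture of the vectors $\chi_{m}\Psi$ has energy $E_{0}+\frac12\sum_{m}\langle[\chi_{m},[H_{t},\chi_{m}]]\rangle$, which is at most $E_{0}+Cr^{6}/N\leq E_{0}+1$. Also $\sum\chi_{m}^{2}\bar\delta_{m}\lesssim\min_{m}\bar\delta_{m}$. We map each vector by a symmetry into the desired domain, and average over cell translations. By (\ref{e:v1}) and (\ref{e:order}), the result satisfies (\ref{e:ref}), with a constant $C_{1}$ that does not depend on the one assumed. Hence $t$ is good.

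Finally, take $t=1$ and let $\bar v$ be the average of $v_{X}$. Equation (\ref{e:order}) gives $|\langle\bar v^{6}\rangle-\varsigma|\lesssim\kappa^{1/2}$. Equation (\ref{e:mm}) below gives $\|(M-\bar v)\Psi\|^{2}\lesssim r^{2}\ep^{3.1}+r^{-3}$, and these operators commute up to $O(1/N)$. Undoing $e^{A}$ changes $M$ by $O(\ep\Lambda)$ in norm. This proves (\ref{e:main}).

\section{Discussion}

We have shown that a spin one-half model with the symmetry of \eto\ has six-fold long-range order, and we have determined which set of states it selects. For $j=0$, the rule $K_{6}>0$ is the energetic criterion of \cite{Rau}. The mechanism proposed in \cite{MCG}, written in terms of effective spins, therefore survives the full quantum fluctuations of this model. For $W_{4}=W_{6}=0$, exchange selects $\psi_{2}$ whenever $j>0$, although mean field theory leaves the angle free. In general the two effects do not simply add, since the crystal field and $J_{z\pm}$ combine in the canting amplitude $K_{4}$.

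Linear spin wave theory has the right sign for the $J_{\pm\pm}^{3}$ term but the wrong size. It amounts to dropping the second trace in (\ref{e:U3}) and solving the free two-magnon equation. The resulting coefficient is between $22$ and $34$ times $a_{3}$. In this regime, a crystal field term that looks negligible beside the harmonic zero point energy can therefore decide the ground state.

The limits of the result should be kept in view. It concerns zero temperature, and we have not estimated $\ep_{0}$. We have taken the effective multi-spin Hamiltonian as given, rather than deriving it from the $J=15/2$ ion. The fitted ratios $J_{\pm\pm}/J_{\pm}\approx0.65$ and $J_{zz}/J_{\pm}\approx-0.4$ \cite{Savary} are far from the isotropic point, so our reduction factor cannot be transferred to the material. Whether a comparable cancellation persists there remains open.

\appendix

\section{The two-magnon amplitude}

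Let $\mathsf{A}$ be the adjacency matrix. Let $\sC$ have real entries $c_{\mu}$, of zero sum, on the bonds perpendicular to cubic axis $\mu$; complex entries follow by linearity. Let $\mathbf{d}_{a}=\frac18(1,1,1),\frac18(1,-1,-1),\ldots$ point from the centre of a tetrahedron to its corners. Define orthonormal vectors $(u_{0})_{a}=\frac12e^{i\mathbf{q}\cdot\mathbf{d}_{a}}$ and $(u_{\mu})_{a}={\rm sgn}(d_{a}^{\mu})(u_{0})_{a}$. With $\nu_{\mu}=2c_{\mu}$,
\[
\mathsf{Q}\equiv\tfrac14(\mathsf{A}+2)=u_{0}u_{0}^{\dagger}+\bar u_{0}\bar u_{0}^{\dagger},\qquad \sC=\sum_{\mu}\nu_{\mu}(u_{\mu}u_{\mu}^{\dagger}+\bar u_{\mu}\bar u_{\mu}^{\dagger}).
\]
Put $x_{\mu}=\cos(q_{\mu}/2)$, $s_{\mu}=\sin(q_{\mu}/2)$, $\xi_{1}=x_{2}x_{3}$ and cyclically, and $e=\sum\xi_{\mu}$. Then $|\bar u_{0}^{\dagger}u_{0}|^{2}=t^{2}=(1+e)/4$ and $|\bar u_{0}^{\dagger}u_{\mu}|^{2}=w_{\mu}=(1-e+2\xi_{\mu})/4$. The nonzero eigenvalues of $\mathsf{Q}$ are $1\pm t$. In the corresponding eigenvectors, $\sC_{+-}=0$ and
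\[
(\sC^{k})_{\pm\pm}=\frac{\alpha_{k}\pm\beta_{k}/t}{1\pm t},\qquad \alpha_{k}=u_{0}^{\dagger}\sC^{k}u_{0},\qquad \beta_{k}={\rm Re}\big[(u_{0}^{\dagger}\sC^{k}\bar u_{0})(\bar u_{0}^{\dagger}u_{0})\big].
\]
Writing $\theta_{1}=\nu_{3}x_{2}+\nu_{2}x_{3}$, one finds $u_{1}^{\dagger}\sC u_{0}=-\frac12(\nu_{1}s_{2}s_{3}+is_{1}\theta_{1})$. Hence $\beta_{1}=0$ and
\begin{gather*}
\alpha_{1}=\sum\nu_{\mu}w_{\mu},\qquad\alpha_{2}=\sum\nu_{\mu}^{2}w_{\mu},\qquad\alpha_{3}=\sum\nu_{\mu}^{3}w_{\mu}+\tfrac14\sum_{\rm cyc}\nu_{1}(\nu_{1}^{2}s_{2}^{2}s_{3}^{2}+s_{1}^{2}\theta_{1}^{2}),\\
\beta_{k}=\frac{k-1}{8}\sum_{\rm cyc}\nu_{1}^{k-1}\left[\nu_{1}s_{2}^{2}s_{3}^{2}+s_{1}^{2}(x_{2}+x_{3})\theta_{1}\right]\qquad(k=2,3).
\end{gather*}

The free equation $(6-\mathsf{A})G+G(6-\mathsf{A})=16\,\sC$ is solved by
\begin{equation}
G=\sC+\mathsf{K}\sC+\sC\mathsf{K}+\frac{\alpha_{1}}{1-t^{2}}\mathsf{Q}\mathsf{K},\qquad\mathsf{K}=\frac{\mathsf{Q}}{4-\mathsf{Q}},\label{e:G}
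\end{equation}
as one checks in the eigenbasis of $\mathsf{Q}$. Threefold symmetry gives $G_{kk}=0$. On bonds, symmetry and Schur's lemma give $G=G_{1}\sC$ for a number $G_{1}$. The hard core only removes the hops onto the diagonal, so $\mathcal{L}G=(8-G_{1})\sC$. Thus $g=G/(8-G_{1})$ and $a_{2}=G_{1}/(8-G_{1})$.

Every factor in (\ref{e:G}) is analytic except $\alpha_{1}/(1-t^{2})$, which is singular only at $\mathbf{q}=0$ and has $k$th derivatives $O(|\mathbf{q}|^{-k})$. A dyadic decomposition shows that its Fourier transform is $O(R^{-3})$, with lattice gradients $O(R^{-4})$. Since $\mathsf{QK}$ has identical rows at $\mathbf{q}=0$, the gradient bound also holds across bonds. These are the decay estimates used in Section \ref{s:exchange}.

With $k=(1\pm t)/(3\mp t)$ and $h=\alpha_{1}(1\pm t)k/(1-t^{2})$, the traces at fixed $\mathbf{q}$ are
\begin{align*}
{\rm tr}(G\sC)&={\rm tr}\,\sC^{2}+\sum_{\pm}\left[2k(\sC^{2})_{\pm\pm}+h\sC_{\pm\pm}\right],\\
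{\rm tr}(G\sC G)&={\rm tr}\,\sC^{3}+\sum_{\pm}\Big[k(4+k)(\sC^{3})_{\pm\pm}+\big(3k^{2}\sC_{\pm\pm}+2h(1+k)\big)(\sC^{2})_{\pm\pm}\\
&\hspace{7em}+2kh(\sC_{\pm\pm})^{2}+h^{2}\sC_{\pm\pm}\Big].
\end{align*}
In this Appendix, angled brackets denote the zone average, under which the three angles $q_{\mu}/2$ are independent and uniform. With $p_{k}=\sum\nu_{\mu}^{k}$, we have $\langle{\rm tr}\,\sC^{k}\rangle=2p_{k}$ for $k=2,3$. Averaging over permutations of the $x_{\mu}$ makes the replacements
\begin{gather*}
\alpha_{2}\to p_{2}(3-e)/12,\quad\alpha_{3}\to p_{3}f_{1},\quad\beta_{2}\to p_{2}f_{2}/8,\quad\beta_{3}\to p_{3}f_{2}/4,\\
\alpha_{1}^{2}\to p_{2}f_{3}/8,\quad\alpha_{1}\alpha_{2}\to p_{3}f_{3}/8,\quad\alpha_{1}^{3}\to3p_{3}f_{4}/16,\quad\alpha_{1}\beta_{2}\to p_{3}f_{5}/32.
\end{gather*}
The polynomials $f_{i}$ are given in Table \ref{t:f}. Substituting, with $J=1/(3-e)$ and $y=1/(35-e)$, we obtain
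\begin{equation}
G_{1}=1+\big\langle(6-2e+f_{2})y+\tfrac14f_{3}(J-3y)\big\rangle,\qquad \mathcal{F}\equiv\frac{\langle{\rm tr}(G\sC G)\rangle}{p_{3}}=2+\sum_{i=1}^{5}\langle f_{i}\varphi_{i}\rangle.\label{e:F}
\end{equation}
In (\ref{e:U3}), $p_{3}=6\cos6\phi$ and there are four sites per primitive cell, so
\begin{equation}
a_{3}=\frac{3\tau}{16(8-G_{1})^{2}},\qquad\tau=\mathcal{F}-2G_{1}^{2}.
\end{equation}
The linear spin wave coefficient is $3\mathcal{F}/1024$.

\begin{table}
\caption{\label{t:f} Polynomials and weights in equation (\ref{e:F}), with $\zeta_{1}=\sum x_{\mu}^{2}$, $\zeta_{2}=\sum_{\rm cyc}\xi_{1}\xi_{2}$ and $\zeta_{3}=\xi_{1}\xi_{2}\xi_{3}$. Note that $f_{3}=\sum(\xi_{\mu}-e/3)^{2}$ and $f_{4}=\sum(\xi_{\mu}-e/3)^{3}$. The last column is an upper bound on $|f_{i}|$.}
\begin{center}
\begin{tabular}{cllccc}
\br
$i$&$f_{i}$&$\varphi_{i}$&$\langle f_{i}\rangle$&$\langle ef_{i}\rangle$&Bound\\
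\mr
1&$(6+e+2e^{2}-3\zeta_{1}-6\zeta_{2})/12$&$40y+2304y^{2}$&$1/4$&$0$&1\\
2&$1-e/3+2e^{2}/3-\zeta_{1}-\zeta_{2}$&$6y+192y^{2}$&$0$&$-1/8$&2\\
3&$2e^{2}/3-2\zeta_{2}$&$2J-5y-72y^{2}$&$1/2$&$-1/4$&3\\
4&$3\zeta_{3}-e\zeta_{2}+2e^{3}/9$&$6J^{2}-9(J-y)/8$&$1/6$&$-3/32$&2\\
5&$3\zeta_{2}-e\zeta_{1}+3f_{4}+(e-1)f_{3}$&$(J-y)/2-6y^{2}$&$-1/4$&$-1/8$&15\\
\br
\end{tabular}
\end{center}
\end{table}

The singular averages reduce to $s=\langle f_{3}J\rangle$ and Watson's integral \cite{Watson},
$w=\langle J\rangle=3\Gamma(\frac13)^{6}/(2^{14/3}\pi^{4})=0.448220\ldots$. To see this, use $\langle\partial_{q_{1}}[s_{1}fF(e)]\rangle=0$ with $f=x_{2}+x_{3}$, $x_{1}$, $x_{1}x_{2}x_{3}$ and $s_{2}^{2}(x_{1}+x_{3})(x_{1}-x_{2})x_{3}$ in turn. After symmetrising,
\begin{align*}
\langle(\zeta_{1}+\zeta_{2}+e-e^{2})F'\rangle&=\langle eF\rangle,&\langle(2e-e\zeta_{1}+\zeta_{2})F'\rangle&=\langle(2\zeta_{1}-3)F\rangle,\\
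\langle((2-e)\zeta_{2}+3\zeta_{3})F'\rangle&=\langle(2\zeta_{2}-e)F\rangle,&\langle(6\zeta_{3}+8\zeta_{2})F\rangle&=\langle((e-1)\zeta_{1}+3e^{2}-e)F\rangle.
\end{align*}
We take $F=J$ in all four and also $F=J^{2}$ in the last; the flux through a small sphere about $\mathbf{q}=0$ tends to zero in each case. Using $eJ=3J-1$ and solving the linear equations gives
\begin{gather*}
\langle\zeta_{1}J\rangle=\tfrac14(s+3),\qquad\langle\zeta_{2}J\rangle=3w-1-\tfrac12s,\qquad\langle f_{3}J^{2}\rangle=\tfrac7{24}-\tfrac12w-\tfrac18s,\\
\langle f_{4}J\rangle=\tfrac56-3w+\tfrac{15}4s,\qquad\langle f_{4}J^{2}\rangle=\tfrac12w-\tfrac1{24}-\tfrac98s,\qquad\langle f_{5}J\rangle=11s-\tfrac74.
\end{gather*}
Now $f_{3}\geq0$, $\langle e^{2}f_{3}\rangle=9/32$ and $\langle e^{3}f_{3}\rangle=-9/64$. The Cauchy--Schwarz inequality gives
\[
s\geq\frac{\langle f_{3}(3+e)\rangle^{2}}{\langle f_{3}(3+e)^{2}(3-e)\rangle}=\frac4{27}.
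\]
Bessel's inequality, for the orthogonal functions $1$ and $e+\frac12$ with weight $f_{3}$, gives $\langle f_{3}J^{2}\rangle\geq2s^{2}+\frac85(7s-1)^{2}$. This fails for $s\geq0.15$, so $0.148<s<0.150$.

In the regular terms we expand $y$ and $y^{2}$ to first order in $e$. Since $-1\leq e\leq3$ and $\langle e^{2}\rangle=\frac34$, the errors in $\langle fy\rangle$ and $\langle fy^{2}\rangle$ are at most $1.92\times10^{-5}\sup|f|$ and $2.15\times10^{-6}\sup|f|$. Table \ref{t:f} then gives
\[
\mathcal{F}=3.4603-\tfrac{111}{32}s\pm0.008,\qquad G_{1}=1.1595+\tfrac14s\pm0.0003.
\]
Hence $0.064<\tau<0.094$. This proves (\ref{e:a}) and the ratio quoted in the Discussion.

\section{Local energy estimates}

A transposition $T_{ij}$ is a product of bond transpositions along a path, so $\|P_{ij}\psi\|\leq2\sum_{b\in{\rm path}}\|P_{b}\psi\|$. By Cauchy--Schwarz, for distinct translates of a pair at distance $d$,
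\begin{equation}
\sum P_{ij}\lesssim d^{2}H_{0}(\mbox{region covered by the paths}).\label{e:path}
\end{equation}
In particular, the average $\mathfrak{d}_{X}$ of $P_{ij}$ over pairs in $X$ obeys $\mathfrak{d}_{X}\lesssim H_{0}(X^{+})/r$, and $1-\m_{X}^{2}=4\mathfrak{d}_{X}+O(r^{-3})$. For disjoint sets of equal size, expanding the square gives
\begin{equation}
(\m_{S}-\m_{S'})^{2}\leq8\mathop{\rm avg}_{i\in S,\,j\in S'}P_{ij}+C/|S|.\label{e:mm}
\end{equation}
Equations (\ref{e:path}) and (\ref{e:mm}) imply (\ref{e:v2}).

On a multiplet of spin $\mathcal{J}$, a fixed polynomial $p$ satisfies $\|p(\mathbf{S}/\mathcal{J})-\T[p]\|\lesssim1/\mathcal{J}$, by the product rule for coherent state quantisation \cite{BMS}. Replacing $\mathbf{S}/\mathcal{J}$ by $\m_{X}$ costs $O(1-2\mathcal{J}/|X|)$, which also covers trivially the multiplets with $\mathcal{J}<|X|/4$. So, in each sector of total spin, and with symmetric operator ordering,
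\begin{equation}
\|p(\m_{X})-\T_{X}[p]\|\lesssim\mathfrak{d}_{X}+r^{-3}.\label{e:T}
\end{equation}

Let $O=\sigma_{i_{1}}^{\alpha_{1}}\cdots\sigma_{i_{k}}^{\alpha_{k}}$ act on a bounded number of distinct sites. Choose $j_{1},\ldots,j_{k}$ independently and uniformly in a set $S$. Except with probability $O(1/|S|)$ all the sites are distinct, and the transpositions $T_{i_{a}j_{a}}$ move $O$ to the new sites. Hence, in any normalised state $\psi$,
\begin{equation}
\big|\langle O\rangle-\langle m_{S}^{\alpha_{1}}\cdots m_{S}^{\alpha_{k}}\rangle\big|\lesssim\sum_{a}\mathop{\rm avg}_{j\in S}\|P_{i_{a}j}\psi\|+1/|S|.\label{e:perm}
\end{equation}
Taking $S=X$ gives $\pm(f(v_{X})-\T_{X}[f])\lesssim\ep^{-1/2}\mathfrak{d}_{X}+\ep^{1/2}$, which implies (\ref{e:v1}).

We apply (\ref{e:perm}) to each term of $Y(X)$, taking for $S$ the cube of side $\ell$ that contains its assigned site. Per site, the terms have total norm $O(\ep^{2})$. If each norm is weighted by $\ell$ plus the diameter of the term, the total is
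\[
O\big(\ep^{2}\ell+\ep^{2}\Lambda+\ep/\rho+\ep^{3}\Lambda\rho\big)=O(\ep^{1.6}).
\]
The last three contributions come from $D_{b}P_{b}D_{b}$, $V'$ and $[Y_{0},A]$. By (\ref{e:path}), replacing $Y(X)$ by $\sum_{S}|S|U(\m_{S})$ therefore costs $O(\ep^{1.6}|X|^{1/2}\langle H_{0}(X^{+})\rangle^{1/2}+\ep^{2}\ell^{-3}|X|)$.

Next we expand $U(\m_{S})$ about $\m_{X}$. The linear terms cancel exactly in the sum over $S$. Up to commutators $O(\ell^{-3})$, the others are bounded by $\ep^{2}$ times ${\rm avg}_{S}(\m_{S}-\m_{X})^{2}\lesssim\mathfrak{d}_{X}+\ell^{-3}$. With (\ref{e:T}), we conclude that
\[
\pm\big(Y(X)-|X|\T_{X}[U]\big)\lesssim\ep^{0.05}H_{0}(X^{+})+\ep^{3.15}|X|.
\]

For the squares we use (\ref{e:R}). The projector $1-\Pi_{x}$ is bounded by a constant times the sum of $P_{kl}$ over the orbit. So (\ref{e:path}) and Cauchy--Schwarz give
\[
\sum_{b\in X}\|(e^{-A}R_{b}e^{A}-P_{b})\psi\|^{2}\lesssim\ep^{2}\Lambda^{2}\rho^{2}\langle H_{0}(X^{+})\rangle+\ep^{4}\Lambda^{4}|X|.
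\]
Up to such errors, the transformed squares lie between $\frac12H_{0}(X)$ and $2H_{0}(X)$. We take $h_{X}$ to be the sum of all transformed terms assigned to $X$, less $U_{0}|X|$, plus $\frac14[\frac1{27}H_{0}(X^{+})-H_{0}(X)]$. The last piece sums to zero over the cells. Together with (\ref{e:u}), these estimates prove (\ref{e:local}).

\section{Joining two states}

We prove (\ref{e:glue}). For $\mathbf{p}$ in the unit ball, define the convex function $u_{m}(\mathbf{p})=\ep^{2}(p_{z}-n_{m,z})^{2}+\ep^{3}|\mathbf{p}-\n_{m}|^{2}$. On the sphere, since $z_{0}^{2}\lesssim\ep$,
\begin{equation}
u\lesssim u_{m}+\ep^{4},\qquad u_{m}\lesssim u+\ep^{3}|n_{+}-e_{m}|^{2}+\ep^{4}.\label{e:um}
\end{equation}

Inside $\Sigma$, and at least three cells from its edges, choose a band of thickness $L_{0}$. The trial state is $\omega$ on the side of the band containing $\Omega'$, $\omega_{m}$ on the rest of the lattice, and a product state on the band. To construct the product state, we measure the cells of the band in both $\omega$ and $\omega_{m}$, with outcomes $\n_{X}$ and $\n_{X}'$. We set $\mathbf{p}_{X}=\theta_{X}\n_{X}+(1-\theta_{X})\n_{X}'$. The weight $\theta_{X}$ is $1$ on the three layers of cells next to $\omega$, is $0$ on the three next to $\omega_{m}$, and changes by $O(r/L_{0})$ per cell. A partition of unity over touching cells of the band, with gradient $O(1/r)$, extends this to a vector $\mathbf{p}_{i}$ at every site.

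To return to the sphere, we use the averaged projection of Hardt and Lin \cite{HardtLin}. Choose a point $\mathbf{o}$ uniformly in the slab $o_{x}^{2}+o_{y}^{2}\leq\frac14$, $|o_{z}|\leq\ep^{1/2}$. Let $\hat{\mathbf{p}}$ be the point where the ray from $\mathbf{o}$ through $\mathbf{p}$ meets the sphere, and polarise spin $i$ along $\hat{\mathbf{p}}_{i}$. This map fixes the sphere and satisfies
\[
|\hat{\mathbf{p}}-\hat{\mathbf{p}}'|\lesssim\frac{|\mathbf{p}-\mathbf{p}'|}{\max(|\mathbf{p}-\mathbf{o}|,|\mathbf{p}'-\mathbf{o}|)},\qquad u_{m}(\hat{\mathbf{p}})\lesssim\frac{u_{m}(\mathbf{p})}{|\mathbf{p}-\mathbf{o}|^{2}}.
\]
The second bound follows from the first with $\mathbf{p}'=\n_{m}$, together with $|o_{z}-n_{m,z}|\lesssim\ep^{1/2}$. The mean of $|\mathbf{p}-\mathbf{o}|^{-2}$ is $O(\Lambda)$, uniformly in $\mathbf{p}$. Averaging over $\mathbf{o}$ and over the outcomes defines the trial state, and leaves the two retained states unchanged.

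For touching cells, (\ref{e:path}) and (\ref{e:T}) show that the mean of $r|\n_{X}-\n_{X'}|^{2}$ is $O(\langle H_{0}(X^{+}\cup X'^{+})\rangle+r^{-2})$. The variation of $\theta_{X}$ contributes $r^{3}L_{0}^{-2}|\n_{X}-\n_{X}'|^{2}\lesssim|X|(u_{m}(\n_{X})+u_{m}(\n_{X}'))$. These two bounds control $H_{0}$ inside the band. By (\ref{e:T}), (\ref{e:um}) and convexity, the same quantities control $\T_{X}[u]$ there. Since $r^{-2}\lesssim\ep^{3.5}|X|$, the interior of the band contributes to $\D$ at most
\begin{equation}
C\Lambda\,(\omega+\omega_{m})\Big(\sum_{X\in\Sigma}\big[\D_{X}+|X|\T_{X}[u_{m}]+\ep^{3.5}|X|\big]\Big).\label{e:band}
\end{equation}

Consider next a bond from a retained spin $i$ to a new spin $j\in X$ on the side of $\omega$. We have
\[
1-\boldsymbol{\sigma}_{i}\cdot\hat{\mathbf{p}}_{j}\leq2(1-\boldsymbol{\sigma}_{i}\cdot\n_{X})+C|\mathbf{p}_{j}-\n_{X}|^{2}.
\]
By (\ref{e:T}), the mean of the first term is $O(\langle{\rm avg}_{l\in X}P_{il}+\mathfrak{d}_{X}\rangle+r^{-3})$. The sum of ${\rm avg}_{l}P_{il}$ over a face is at most $CrH_{0}$, with $H_{0}$ taken over the nearby cells. To see this, shift each $i$ perpendicular to the face by up to $r/2$, along paths of bounded overlap, average over the shift, and use (\ref{e:path}). Each face thus costs $O(r\langle H_{0}\rangle+r^{-1})$.

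Among the $L_{0}/r$ or more positions of the band, we choose one for which the total cost in $\omega$ is $O(r^{2}L_{0}^{-1})\,\omega(\D(\Sigma))$, apart from the $r^{-1}$ terms. The factor $r^{2}/L_{0}$ is small. On the other side, $\omega_{m}(\D_{X})\lesssim\ep^{3.1}|X|$ by translation invariance. There are $O(|I|L^{2}/r^{2})$ faces, so these and the $r^{-1}$ terms add only $O(\ep^{3.1}L^{3}|I|)$. The tails of the $h_{X}$ that reach the band add less.

We now evaluate the energy of the trial state. Up to the tails, cells of $\Omega'$ contribute $\omega(h(\Omega'))$, and cells outside $\Omega'\cup\Sigma$ contribute at most $(E_{0}+2)/N$ per site. On $\Sigma$ we use the upper bound (\ref{e:local}) and the estimates above. The total cannot be less than $E_{0}$. In (\ref{e:band}), we bound $\T_{X}[u_{m}]$ by (\ref{e:um}), and then by (\ref{e:v1}) for $\omega$ and (\ref{e:ref}) for $\omega_{m}$. Since $\ep^{3}|\Sigma|\lesssim\E|I|$ and $\ep^{3.1}L^{3}\ll\kappa\E$, this gives (\ref{e:glue}).

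\end{document}
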